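\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Prime Pair Error Lower Bound Conjecture}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FQ}{\mathcal F_Q}
\newcommand{\SG}{\mathfrak S}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Prime pairs with differences in a short range]{The error term in counting prime pairs\\ with differences in a short range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the error in the Hardy--Littlewood formula for prime pairs has mean square $\gg N(\log N)^2$, the conjectured order, over ranges of differences shorter than $N$ by a power. For differences up to $N^{1-\delta}$ this holds on average over every large dyadic range of $N$. On the Generalized Riemann Hypothesis it holds for every large $N$ and every subinterval of $[1,N/2]$ of that length. For differences up to $N^\theta$ it holds for infinitely many $N$ if $\theta>3/4$, and on the same hypothesis if $\theta>1/2$.
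\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the von Mangoldt function, let $e(u)=e^{2\pi iu}$, and put
\[
\psi_2(N,k)=\sum_{\substack{n,n'\le N\\ n'-n=k}}\Lambda(n)\Lambda(n'),\qquad
\SG(k)=\sum_{q=1}^\infty\frac{\mu(q)^2}{\phi(q)^2}c_q(k)\quad(k\ne0),
\]
where $c_q$ is Ramanujan's sum. Hardy and Littlewood \cite{HL} predicted that $\psi_2(N,k)$ is close to $\SG(k)(N-|k|)$. We write
\[
\Delta(N,k)=\psi_2(N,k)-\SG(k)(N-|k|),\qquad E(N,H)=\sum_{1\le|k|\le H}\Delta(N,k)^2 .
\]
Chou, Haag, Huryn and Ledoan \cite{CHHL} conjectured that $E(N)=E(N,N)$ is asymptotic to a positive multiple of $N^2(\log N)^2$, so that a typical error has size $N^{1/2}\log N$. They singled out the following weaker statement, whose analogue for Goldbach's problem is due to Montgomery and Vaughan \cite{MV}.

\begin{conj}
$E(N)\gg N^2(\log N)^2$.
\end{conj}

It is shown in \cite{CHHL} that $E(N)=\Omega(N^2(\log\log\log N)^2)$. It is also shown there that the conjecture holds if the $L^1$ norm of $\sum_{n\le N}\Lambda(n)e(n\alpha)$ is asymptotic to $c(N\log N)^{1/2}$ with $c<1/\sqrt2$.

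A lower bound for $E(N)$ may be produced entirely by differences comparable with $N$, and it says nothing about smaller ones. For a fixed difference, Korevaar \cite{Kor} has argued heuristically that the zeros of the zeta function force large errors. In this paper we prove lower bounds of the conjectured order when $H$ is smaller than $N$ by a power.

\begin{theorem}\label{T1}
There is an absolute constant $\delta>0$ such that, for all large $N$ and $N^{1-\delta}\le H\le N/2$,
\[
\frac1N\sum_{N/2<M\le N}E(M,H)\gg HN(\log N)^2 .
\]
\end{theorem}

Thus for every large $N$ there are $k\le N^{1-\delta}$ and $M\in(N/2,N]$ with $|\Delta(M,k)|\gg N^{1/2}\log N$.

\section{Statement of results}

On the Generalized Riemann Hypothesis (GRH) no average over $M$ is needed, and the interval of differences may be moved.

\begin{theorem}\label{T2}
Assume GRH. There is an absolute constant $\delta>0$ such that, for every large integer $N$ and every interval $J\subset[1,N/2]$ of length $H\ge N^{1-\delta}$,
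\[
\sum_{k\in J}\Delta(N,k)^2\gg HN(\log N)^2 .
\]
\end{theorem}

If infinitely many $N$ suffice, the range can be much shorter.

\begin{theorem}\label{T3}
For fixed $3/4<\theta<1$ we have
\[
E(N,N^\theta)=\Omega\bigl(N^{1+\theta}(\log N)^2\bigr).
\]
On GRH this holds for $1/2<\theta<1$.
\end{theorem}

We have not removed GRH from Theorem \ref{T2}, and the method gives nothing for $\theta\le1/2$.

The $\Omega$-result of \cite{CHHL} comes from the product of the main term and the error term in the prime number theorem. We use the corresponding product at each fraction $a/q$. Each of $\gg\log N$ dyadic ranges of $q$ then contributes $\gg HN\log N$.

Throughout, $x=a/q$ is a reduced fraction and $m_q=\mu(q)/\phi(q)$. Let $\FQ$ be the set of $x\in[0,1)$ with $q$ squarefree and $Q<q\le2Q$. It has $\asymp Q^2$ elements, and $\|\cdot\|_p$ refers to the uniform probability measure on it. For $W\colon[0,1]\to\mathbb R$ put
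\[
S_W(x)=\sum_{n\le N}\Lambda(n)W(n/N)e(nx),\qquad R_W(x)=S_W(x)-m_qN\int_0^1W .
\]
Theorems \ref{T1} and \ref{T2} rest on the next result.

\begin{theorem}\label{T4}
There is an absolute constant $\kappa>0$ with the following property. Suppose that $\sup|W|$ and the total variation of $W$ are at most $C$, and that
\begin{equation}\label{cos}
\int_0^1W(y)\cos(2\pi\xi y)\,dy\ge1/C\qquad(1/10\le\xi\le1/5).
\end{equation}
Then, for $N\ge N_0(C)$ and $N^{1/2-\kappa}\le Q\le N^{1/2}$,
\[
\|\re R_W\|_{4/3}\gg_C(N\log N)^{1/2}.
\]
\end{theorem}

With $W=1$, Parseval's identity shows that the variance of the primes up to $N$ in progressions, summed over the moduli $Q<q\le 2Q$, is $\gg QN\log N$. Harper and Soundararajan \cite{HS} proved a bound of this kind for $Q\ge N^{1/2+\epsilon}$. For prime pairs we need $Q$ to lie below $N^{1/2}$ by a power.

Theorem \ref{T4}, and hence Theorem \ref{T1}, uses the recent theorem \cite{OAI} that no Dirichlet $L$-function vanishes in $\re s>7/8$. Baker and Harman \cite{BH} showed that such a half-plane gives the exponent $15/16+\epsilon$ for exponential sums formed with $\mu$. We use only the consequence
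\begin{equation}\label{mu}
\sum_{n\le y}\mu(n)e(n\alpha)\ll y^{19/20}\quad\text{uniformly in }\alpha .
\end{equation}
Theorems \ref{T2} and \ref{T3} do not depend on \cite{OAI}.

On GRH we use two standard bounds for $b_n=\Lambda(n)e(na/q)-m_q$. For $1\le q,y,h\le N$,
\begin{equation}\label{GRH}
\sums_{a\bmod q}\Bigl|\sum_{n\le y}b_n\Bigr|^2\ll qN^{1+\epsilon},\qquad
\sums_{a\bmod q}\int_0^N\Bigl|\sum_{t<n\le t+h}b_n\Bigr|^2dt\ll qhN^{1+\epsilon}.
\end{equation}
They follow by orthogonality from the usual estimate for $\psi(y,\chi)$ and from Prachar's extension \cite{Pra} of Selberg's mean value theorem. A star restricts a sum to reduced residues. We write $\widehat F(\beta)=\int F(y)e(-\beta y)\,dy$, and we use the large sieve \cite[Chapter 7]{IK} freely.

\section{Proof of Theorem \ref{T1}}\label{S3}

We assume Theorem \ref{T4} for now, and begin with the singular series.

\begin{lemma}\label{L1}
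Let $q^2\le h\le N$. Let $F$ be continuous and supported in a subinterval of $[-N,N]$ of length $O(h)$, with $\widehat F(\beta)\ll h(1+h|\beta|)^{-2}$. Then
\[
\sum_{k\ne0}\SG(k)F(k)e(kx)=m_q^2\int F+O(N^\epsilon).
\]
\end{lemma}

\begin{proof}
Truncating the series for $\SG(k)$ at $N$ changes it by $O(N^{\epsilon-1})$; see \cite{MV} or \cite[(1.9)]{GHN}. We may then include $k=0$ at a cost of $O(\log N)$. Poisson summation gives $\sum m_r^2\widehat F(b/r-x)$, taken over all reduced fractions $b/r$ with $r\le N$. The fraction $x$ gives the main term. The other fractions with $R\le r<2R$ are $\gg R^{-2}$ apart and at distance $\gg(qR)^{-1}$ from $x$. They contribute $\ll N^\epsilon R^{-2}(q^2R^2/h+R^2)\ll N^\epsilon$.
\end{proof}

In this section $N$ need not be an integer. Suppose at first only that $N^{1/2}\le H\le N/2$. Let $\mathcal E$ be the left side in Theorem \ref{T1}, and put $h=H/100$ and $I=[3N/5,9N/10]$. For a fixed real smooth $\omega$ supported in $[0,2]$, define
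\[
G_\omega(t)=G_\omega(t;x)=\frac1h\sum_n\Lambda(n)e(nx)\,\omega\Bigl(\frac{n-t}h\Bigr)\qquad(t\in I).
\]

\begin{lemma}\label{L2}
For $q^2\le h$ and $t\in I$,
\begin{multline*}
G_{\omega_1}(t)\overline{G_{\omega_2}(t)}=m_q^2\int\omega_1\int\omega_2+O(N^\epsilon/h)\\
+\sum_{0<|k|\le2h}e(kx)\sum_{N/2<M\le N}\bigl(w_k(M-t)-w_k(M+1-t)\bigr)\Delta(M,k),
\end{multline*}
where $w_k$ is independent of $x$ and $t$, is supported in $[0,2h]$, and satisfies $w_k\ll h^{-2}$ and $w_k'\ll h^{-3}$.
\end{lemma}

\begin{proof}
Put $k^\pm=\max(\pm k,0)$ and $w_k(y)=h^{-2}\omega_1((y-k^-)/h)\,\omega_2((y-k^+)/h)$. The product equals
\[
\sum_ke(kx)\sum_Mw_k(M-t)\Lambda(M)\Lambda(M-|k|).
\]
The term $k=0$ is $O(N^\epsilon/h)$. For $k\ne0$ insert
\[
\Lambda(M)\Lambda(M-|k|)=\SG(k)+\Delta(M,k)-\Delta(M-1,k)
\]
and sum by parts. Since $\sum_Mw_k(M-t)=h^{-1}\int\omega_1(s+k/h)\omega_2(s)\,ds+O(h^{-2})$, Lemma \ref{L1} evaluates the part containing $\SG(k)$.
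\end{proof}

Let $G=G_\omega$, where $\omega$ is supported in $[0,1]$ and $\int\omega=1$. Let $W$ be a fixed real smooth function supported in $[3/5,9/10]$ with $\int W=0$. Put
\[
A(x)=\int W(t/N)|G(t)|^2\,dt,\qquad T(x)=\int W(t/N)G(t)\,dt .
\]
Then $T=S_{W_1}=R_{W_1}$, where $W_1(y)=\int W(y-sh/N)\omega(s)\,ds$. We integrate Lemma \ref{L2} against $W(t/N)$ and move the difference from $w_k$ to $W$. The coefficient of $e(kx)$ is then $\ll(hN)^{-1}\sum_M|\Delta(M,k)|$. By Cauchy's inequality and the large sieve,
\begin{equation}\label{A}
A(x)=A_0(x)+O(N^{1+\epsilon}/h),\qquad \sum_{q\le h^{1/2}}\ \sums_{a\bmod q}|A_0(a/q)|^2\ll\mathcal E/h .
\end{equation}

Now let $H\ge N^{1-\delta}$, with $\delta$ small in terms of $\kappa$. We may suppose that $\mathcal E\le HN(\log N)^2$. For the rest of the section $X\preceq Y$ means $X\ll N^{O(\delta)}Y$. Take $\omega\ge0$ and $W=V'$, where $V\ge0$ is a nonzero smooth function supported in $[3/5,9/10]$. Integration by parts shows that $W_1$ satisfies \eqref{cos} with an absolute $C$. Let $N^{1/2-\kappa}\le Q\le N^{1/2-\kappa/2}$ and $\rho=Q/N^{1/2}$. We shall show that $A$ is close to $2m_q\re T$ on $\FQ$.

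We first show that $G$ is nearly constant. Put $t_0=3N/4$ and
\[
\Gamma(x)=\bigl||G(t_0)|^2-m_q^2\bigr|+2\int_I|G'(t)\overline{G(t)}|\,dt .
\]
We have $hG'=G_{-\omega'}$ and $\int\omega'=0$. By Lemma \ref{L2}, each of $|G(t)|^2-m_q^2$ and $hG'(t)\overline{G(t)}$ is $O(N^\epsilon/h)$ plus a trigonometric polynomial in $x$. The squares of its coefficients have sum $\ll h^{-6}N^2\mathcal E\preceq N^{-2}$. The large sieve and Minkowski's inequality give
\begin{equation}\label{Gamma}
\|\Gamma\|_2\preceq Q^{-1}N^{-1/2}.
\end{equation}
At $x=0$, where $G\ge0$, the same estimate gives $G(t_0;0)-1\preceq N^{-1/2}$.

For all $t\in I$ we have $||G(t)|^2-m_q^2|\le\Gamma$. We also have
\begin{equation}\label{const}
G(t)-G(t_0)\ll\Gamma/|m_q| .
\end{equation}
Indeed, if $\Gamma\le m_q^2/2$, then $|G|\gg|m_q|$ on $I$, so that $\int_I|G'|\ll\Gamma/|m_q|$. Otherwise $|G|\le(3\Gamma)^{1/2}\ll\Gamma/|m_q|$.

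Next we locate the constant. Put $z(x)=G(t_0;x)/m_q$ and $\gamma=\Gamma/m_q^2$, so that $||z|^2-1|\le\gamma$ and $\|\gamma\|_2\preceq\rho$. Since $c_q(n)=\mu(q)$ when $(n,q)=1$, the mean of $z(a/q)$ over $a$ is $G(t_0;0)+O(qh^{-1}\log N)$. This differs from $1$ by $\preceq N^{-1/2}$. The identity $|z-1|^2=(|z|^2-1)-2\re(z-1)$ now gives $\|z-1\|_2^2\preceq\rho$. Hence $\Theta=\min(1,|z-1|+\gamma)$ satisfies $\|\Theta\|_4\preceq\rho^{1/4}$.

Since $\int W=0$, both $A$ and $m_qT$ are $O(N\Gamma)$. Expanding $|G(t)|^2$ about $G(t_0)$ and using \eqref{const} gives $A=2m_q\re(\bar zT)+O(N\Gamma\gamma)$. Together these estimates give $A-2m_q\re T\ll N\Gamma\Theta$. By H\"older's inequality and \eqref{Gamma},
\[
\|A-2m_q\re T\|_{4/3}\ll N\|\Gamma\|_2\|\Theta\|_4\preceq N^{1/2-\kappa/8}Q^{-1}.
\]
For small $\delta$, Theorem \ref{T4} therefore yields $\|A_0\|_2\ge\|A_0\|_{4/3}\gg(N\log N)^{1/2}/Q$. That is,
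\[
\sum_{x\in\FQ}|A_0(x)|^2\gg N\log N .
\]
Summing over $\gg\log N$ dyadic values of $Q$ and comparing with \eqref{A} proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

Put $h=\lfloor H/3\rfloor$ and choose an integer $k_0$ with $[k_0-h,k_0+h]\subset J$. The weight $F(k)=h^{-2}\max(h-|k-k_0|,0)$ has sum $1$. Define
\[
A(x)=\sum_kF(k)\Delta(N,k)e(kx),\qquad
W(y)=\sum_kF(k)\bigl(\mathbf 1_{y>k/N}+\mathbf 1_{y\le1-k/N}\bigr).
\]
Then $1\le W\le2$ on $[0,1]$, and $W$ has variation at most $2$. So Theorem \ref{T4} applies to $W$.

Let $b_n=\Lambda(n)e(nx)-m_q$ for $1\le n\le N$, and $b_n=0$ otherwise. For $k\in J$,
\[
\psi_2(N,k)e(kx)=m_q^2(N-k)+m_q\Bigl(\sum_{n>k}b_n+\sum_{n\le N-k}\bar b_n\Bigr)+\sum_nb_{n+k}\bar b_n .
\]
Multiply by $F(k)$ and sum over $k$. With $U(t)=\sum_{t<n\le t+h}b_n$, the last term becomes $h^{-2}\sum_{t\in\Z}U(t+k_0)\overline{U(t)}$. Its modulus is at most $\mathcal U(x)=h^{-2}\sum_t|U(t)|^2$. Lemma \ref{L1}, applied to $hF(k)(N-k)/N$, now gives
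\[
\re A(x)=m_q\re R_W(x)+O\bigl(\mathcal U(x)+N^{1+\epsilon}/h\bigr)\qquad(q^2\le h).
\]

Let $N^{1/2-\kappa}\le Q\le N^{1/2-\kappa/2}$ and take $\delta=\kappa/4$. By \eqref{GRH},
\[
\|R_W\|_2^2\ll N^{1+\epsilon},\qquad \|\mathcal U\|_1\ll N^{1+\epsilon}/h .
\]
Here the first bound in \eqref{GRH} covers the $O(h)$ values of $t$ for which the sum $U(t)$ is truncated. Thus the set $\mathcal B\subset\FQ$ on which $\mathcal U>N^{1/2}/Q$ has density $\ll N^{\epsilon-\kappa/4}$. H\"older's inequality gives $\|\mathbf 1_{\mathcal B}R_W\|_{4/3}=o(N^{1/2})$.

Outside $\mathcal B$ we have $\re A=m_q\re R_W+O(N^{1/2}/Q)$. By Theorem \ref{T4}, $\sum_{x\in\FQ}|A(x)|^2\gg N\log N$. Summing over dyadic $Q$ and applying the large sieve, we obtain
\[
N(\log N)^2\ll h\sum_kF(k)^2\Delta(N,k)^2\le h^{-1}\sum_{k\in J}\Delta(N,k)^2 .
\]
This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}

Suppose to the contrary that $E(M,M^\theta)=o(M^{1+\theta}(\log M)^2)$. We use Lemma \ref{L2} and \eqref{A} with $H=N^\theta/2$, so that $\mathcal E=o(HN(\log N)^2)$. This time we choose $\omega$ with $\int s^j\omega(s)\,ds=0$ for $1\le j\le2/(1-\theta)$. Taylor's theorem then gives $T=S_W+O(1)$.

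Let $q\le N^\lambda$ be squarefree, with $\lambda>0$ small in terms of $\theta$. We write $X\lesssim Y$ for $X\ll q^{O(1)}N^\epsilon Y$. We claim that, for some $c=c(\theta)>0$,
\begin{equation}\label{quad}
\int_I|G(t)-m_q|^2\,dt\lesssim N^{1/2-c}.
\end{equation}
On GRH the integral is $\lesssim N^{1-\theta}$, by \eqref{GRH} and partial summation. This suffices for $\theta>1/2$.

Without GRH, let $\theta>3/4$ and $\eta=N^{1/2-\theta}$. Our supposition gives $\sum_{0<|k|\le2h}|\Delta(M,k)|\lesssim hN^{1/2}$ for $N/2<M\le N$. Lemma \ref{L2} therefore shows that, on $I$,
\[
|G|^2-m_q^2\lesssim\eta,\qquad G'\overline G\lesssim\eta/h,\qquad \int_{t_1}^{t_2}G'\overline G\,dt\lesssim\eta .
\]
For the third estimate, note that $\int_{t_1}^{t_2}(w_k(M-t)-w_k(M+1-t))\,dt$ is $O(h^{-2})$, and vanishes unless $M$ is within $O(h)$ of $t_1$ or $t_2$. As $\eta N/h\ll1$, it follows that
\[
\log\frac{G(t_2)}{G(t_1)}=\int_{t_1}^{t_2}\frac{G'\overline G}{|G|^2}\,dt\lesssim\eta+\eta^2N/h\lesssim\eta .
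\]
So $G-g_N\lesssim\eta$ on $I$, where $g_N=G(3N/4)$.

Let $\widetilde G$ be the function $G$ formed with $1.1N$ in place of $N$. It equals $G_{\omega_1}$ for a fixed dilate $\omega_1$ of $\omega$ with integral $1$. Lemma \ref{L2} gives $\widetilde G\overline G-m_q^2\lesssim\eta$ at the point $0.825N\in I$. Hence $g_{1.1N}-g_N\lesssim\eta$.

For fixed $x$, averaging $G$ over $I$ and using the prime number theorem for progressions shows that $g_N\to m_q$. Summing a geometric series, we obtain $g_N-m_q\lesssim\eta$. The integral in \eqref{quad} is thus $\lesssim N^{2-2\theta}$, which proves the claim.

Now $A=2m_q\re T+\int W(t/N)|G-m_q|^2dt$. For small $\lambda$, \eqref{A} and \eqref{quad} give
\[
\sum_{q\le N^\lambda}m_q^2\sums_{a\bmod q}|\re S_W(a/q)|^2=o(N(\log N)^2).
\]
Let $\mathcal X_Q$ be the set of even primitive characters with squarefree conductor in $(Q,2Q]$. It has $\asymp Q^2$ elements for large $Q$. For such a character, $\sum_a\bar\chi(a)\cos(2\pi an/q)=\tau(\bar\chi)\chi(n)$, where the Gauss sum has modulus $q^{1/2}$. Bessel's inequality gives
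\begin{equation}\label{small}
\sum_{Q=2^j\le N^\lambda/2}Q^{-2}\sum_{\chi\in\mathcal X_Q}\Bigl|\sum_n\Lambda(n)\chi(n)W(n/N)\Bigr|^2=o(N(\log N)^2).
\end{equation}
This holds for every $W$ allowed in \eqref{A}. Taking Mellin transforms in $N$, we see that $(L'/L)(s,\chi)\int W(y)y^{s-1}dy$ is holomorphic in $\re s>1/2$. The integral can be made nonzero at any given $s\ne1$. Hence all these $L$-functions satisfy the Riemann Hypothesis.

We contradict \eqref{small} by a positivity argument of the kind used for Montgomery's pair correlation function; compare Goldston \cite{Gol}. Choose a nonzero real smooth $f_1$, supported in $[-1/20,1/20]$, with $\int f_1(v)e^{v/2}dv=0$. Put
\[
f(v)=\int f_1(v+w)f_1(w)\,dw,\qquad c(\gamma)=\int f(v)e^{i\gamma v}dv\ge0 .
\]
The function $W(y)=y^{-1/2}f(\log(4y/3))$ is allowed in \eqref{A}. The explicit formula, with $\gamma$ running over the ordinates of the nontrivial zeros of $L(s,\chi)$, gives
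\[
Z_\chi(u):=\sum_\gamma c(\gamma)e^{i\gamma u}
=f(u)\log q-\sum_n\frac{\Lambda(n)}{n^{1/2}}\bigl(\chi(n)f(\log n-u)+\bar\chi(n)f(\log n+u)\bigr)+O(1).
\]
The same formula for $f*f$ at $u=0$ gives $\sum_\gamma c(\gamma)^2\gg\log q$ for large $q$. Let $F_Q(u)$ be the mean of $|Z_\chi(u)|^2$ over $\mathcal X_Q$; it is even in $u$. With $u=\log(3N/4)$, \eqref{small} implies
\begin{equation}\label{small2}
\sum_{Q_0\le Q=2^j\le e^{\lambda u/2}}F_Q(u)=o(u^2),
\end{equation}
where $Q_0$ is a large constant.

Put $\ell=\log Q$ and $K_U(u)=\max(1-|u|/U,0)$. The large sieve gives $\int_{-\ell}^{\ell}F_Q\ll\ell^2$. Since $c$ and $\widehat K_U$ are nonnegative, we have
\[
\int F_Q(u+v)K_\ell(u)\,du\le\int F_QK_\ell\ll\ell^2\quad\text{for all }v,\qquad \int F_QK_U\gg U\ell .
\]
The lower bound comes from the diagonal terms. The upper bound gives $\int_{-V}^VF_Q\ll V\ell$ for $V\ge\ell$. So there is an absolute $c_1>0$ such that $\int_{c_1U}^UF_Q\gg U\ell$ whenever $\ell\le c_1U$. The sum of these integrals over dyadic $Q\in[Q_0,e^{\lambda c_1U/2}]$ is $\gg U^3$, whereas \eqref{small2} makes it $o(U^3)$. This proves Theorem \ref{T3}.

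\section{Proof of Theorem \ref{T4}}

Vaughan \cite{Vau} bounded the $L^1$ norm of the exponential sum over primes from below by testing it on arcs weighted with $\mu(d)$, where the denominators $d$ are $\ll N^{1/2}$. We use overlapping arcs whose denominators exceed $N^{1/2}$ by a power, and we sample them on $\FQ$.

Let $\mathcal P$ be the set of primes in $(N^{1/1000},N^{1/500}]$. Following a familiar device of Daboussi and K\'atai, we make the weight bilinear by putting
\[
\nu(d)=\mu(d)\,\#\{p\in\mathcal P:p\mid d\}.
\]
This is bounded for $d\le N$. Let $\Kl(m,n;d)=\sum^*_{b\bmod d}e((mb+n\bar b)/d)$, and let $U^3(\Z_M)$ be the usual normalized Gowers norm on $\Z/M\Z$. The following two lemmas are proved in the last two sections.

\begin{lemma}\label{L3}
There is an absolute $\sigma\in(0,1/1000)$ such that the following hold for $N^{1/2}\le M\le N$ and every interval $I\subset[1,M)$.
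\begin{itemize}
\item[(a)] $\sum_{d\in I}\nu(d)e(d\alpha)\ll MN^{-\sigma}$ for all $\alpha$.
\item[(b)] If $M$ is prime, then $\|\nu\mathbf 1_I\|_{U^3(\Z_M)}\ll N^{-\sigma}$.
\end{itemize}
\end{lemma}

By orthogonality, (a) persists when $d$ is restricted to any arithmetic progression.

\begin{lemma}\label{L4}
There is an absolute $c_0>0$ with the following property. Let $N^{1/2}\le D\le N^{1/2+c_0}$, let $I\subset(D,2D]$ be an interval, and let $v,r,t$ be integers with $1\le|v|,r,t\le N^{c_0}$. Then, for $N'\le N$,
\[
\sum_{n\le N'}\Lambda(n)\sum_{\substack{d\in I\\(d,rt)=1}}\nu(d)\Kl(n,v\bar r;d)\ll N^{3/2-c_0}.
\]
\end{lemma}

Put $K=N^\kappa$, with $\kappa$ small in terms of $\sigma$ and $c_0$, and let $\mathcal D=(K^2N^{1/2},K^3N^{1/2}]$. Fix a smooth $g$ that is positive on $(1,2)$ and zero elsewhere. Our test function is
\[
P(a/q)=g\Bigl(\frac qQ\Bigr)\sum_{d\in\mathcal D}\ \sum_{\substack{h\equiv ad\ (\mathrm{mod}\ q)\\ (d,hq)=1}}\frac{\nu(d)}d\,g\Bigl(\frac{10Nh}{qd}\Bigr).
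\]
It is real, and $1\le h\le K^3$ in every term. By H\"older's inequality it suffices to prove that
\begin{equation}\label{goal}
\sum_{x\in\FQ}P(x)^4\ll\frac{Q^2(\log N)^2}{N^2},\qquad
\re\sum_{x\in\FQ}P(x)R_W(x)\gg_CQ^2\log N .
\end{equation}

Consider the first bound, and extend the sum to all $q\in(Q,2Q]$. For given $x$, the sum defining $P$ has $O(D^2/N)$ terms with $D<d\le2D$. Hence $P\ll K^3N^{-1/2}$, and the squares of the terms have sum $O(N^{-1}\log N)$. On expanding $P^4$, the products in which every term occurs at least twice are therefore acceptable.

For the other products, let $q'\in[1,q]$ be the inverse of $a$ modulo $q$, and write $d=sq+hq'$. Then $s\ll K^4$, and the condition $(d,hq)=1$ becomes $(s,h)=(q,h)=1$. Distinct pairs $(s,h)$ thus give nonproportional linear forms in $(q,q')$. There are $K^{O(1)}$ quadruples of pairs. In each remaining quadruple, some form is proportional to none of the other three.

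Fix such a quadruple and put $Z=N^{\sigma/4}$. Divide the region $Q<q\le2Q$, $1\le q'\le q$ into squares of side $Q/Z$. Discard the squares that meet the boundary, and replace the smooth weights by constants on the others. Detect $(q,q')=1$ by M\"obius inversion, discarding common divisors greater than $Z$. These steps cost $K^{O(1)}Q^2N^{-2}Z^{-1}$. Detect the conditions $(q,h)=1$ by M\"obius inversion as well. We are left with $K^{O(1)}Z^3$ sums, with coefficients $O(N^{-2})$, of the form
\[
\sum_{y\in I_1\times I_2}\prod_{i=1}^4(\nu\mathbf 1_{\mathcal D})(\ell_i(y)).
\]

We regard such a sum modulo a prime $M\asymp K^5N^{1/2}$. There is no wraparound. Also $\ell_1$, say, is independent modulo $M$ of each other $\ell_i$, because the determinants are products of nonzero integers smaller than $M$ in modulus. Expand the indicator of the box in characters of $\Z_M^2$, at the cost of a factor $O((\log N)^2)$. Each character is a product of characters in $\ell_1$ and $\ell_2$, and multiplication by a character preserves the $U^3$ norm.

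Three applications of Cauchy's inequality, along the kernels of $\ell_2,\ell_3,\ell_4$, bound each resulting sum by $O(M^2\|\nu\mathbf 1_{\mathcal D}\|_{U^3})$. This is the generalized von Neumann inequality. By Lemma \ref{L3}(b), the remaining products contribute $K^{O(1)}Q^2N^{-2-\sigma/4}$ in all. The first bound in \eqref{goal} follows.

We turn to the second bound. For each $q$, Lemma \ref{L3}(a), M\"obius inversion and partial summation give $\sum_a^*P(a/q)\ll K^3N^{\epsilon-\sigma}$. As $Q^2\ge N/K^2$, we may replace $R_W$ by $S_W$ with an error $o(Q^2)$.

We may also replace the factor $\mu(q)^2$, implicit in $\FQ$, by $\sum_{s^2\mid q,\,s\le K^{10}}\mu(s)$. This affects $O(Q^2K^{-10})$ fractions, and $\sum_x|S_W(x)|^2\ll N^{2+\epsilon}$ by the large sieve. So the error is $\ll K^{-2}QN^{1/2+\epsilon}=o(Q^2)$.

Given $d,h,q$, we have $a\equiv h\bar d\pmod q$ and
\[
e(na/q)=e(-nh\bar q/d)\,e(nh/qd).
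\]
We detect $(q,h)=1$ by a sum over $f\mid(q,h)$, put $r=fs^2$, and apply Poisson summation to $q/r$ modulo $d$. Our sum becomes
\[
\sum_{n\le N}\Lambda(n)W\Bigl(\frac nN\Bigr)\sum_{d\in\mathcal D}\frac{\nu(d)}{d^2}\sum_{(h,d)=1}\ \sum_{f\mid h}\sum_{\substack{s\le K^{10}\\(s,dh)=1}}\frac{\mu(f)\mu(s)}{r}\sum_{u\in\Z}\widehat F\Bigl(\frac u{rd}\Bigr)\Kl(n,-uh\bar r;d),
\]
where $F(y)=g(y/Q)\,g(10Nh/yd)\,e(nh/yd)$.

The terms with $|u|>K^{30}$ are negligible. For the other terms with $u\ne0$, partial summation in $n$ and $d$ removes the weights at a cost of $K^{O(1)}$. By Lemma \ref{L4}, with $t=h$, they contribute $K^{O(1)}N^{1-c_0}=o(Q^2)$.

For $u=0$ the Kloosterman sum is $c_d(n)$, which equals $\mu(d)$ when $(n,d)=1$. The other $n$ have $\sum\Lambda(n)|c_d(n)|\ll d(\log N)^2$. On the support of $F$, the number $\xi=Nh/yd$ lies in $[1/10,1/5]$. So \eqref{cos} and the prime number theorem give, for squarefree $d$,
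\[
\mu(d)\re\sum_{n\le N}\Lambda(n)W(n/N)c_d(n)e(n\xi/N)\gg_CN .
\]
The sum over $f$ and $s$ is at least $(2-\zeta(2))\phi(h)/h$. Also $\mu(d)\nu(d)\ge0$. Thus every pair $d,h$ makes a nonnegative contribution to the real part. We keep those with $Qd/5N\le h\le Qd/4N$, for which $\int|F|\gg Q$. This range of $h$ has length at least $K/20$, so the total is
\[
\gg_CNQ\sum_{d\in\mathcal D}\frac{\mu(d)\nu(d)}{d^2}\cdot\frac{Q\phi(d)}N\gg Q^2\log K .
\]
In the last step we wrote $d=pd'$ and used $\sum_{p\in\mathcal P}1/p\gg1$. This proves \eqref{goal}, and Theorem \ref{T4}.

\section{Proof of Lemma \ref{L3}}

Put $f(d)=\mathbf 1_I(d)\sum_{pa=d,\,p\in\mathcal P}\mu(a)$. This bounded function equals $-\nu\mathbf 1_I$ except at the $O(MN^{-1/1000})$ multiples of the squares of primes in $\mathcal P$. It is therefore enough to treat $f$. By \eqref{mu},
\begin{equation}\label{fhat}
\sum_df(d)e(d\alpha)\ll\sum_{p\in\mathcal P}(M/p)^{19/20}\ll MN^{-1/50},
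\end{equation}
which gives (a).

We deduce (b) from \eqref{fhat}, in the spirit of the degree lowering of Peluse and Prendiville \cite{PP}. Let $\tau=\|f\|_{U^3}>0$. Gowers \cite[Proposition 6.1 and Corollary 7.6]{Gow} shows that there are an absolute constant $C$, a set $\mathcal H\subset\Z_M$ with $|\mathcal H|\gg\tau^CM$, and a Freiman homomorphism $\lambda\colon\mathcal H\to\Z_M$ of order $8$, such that
\begin{equation}\label{gow}
\Bigl|\sum_nf(n)f(n+h)e(-\lambda(h)n/M)\Bigr|\gg\tau^CM\qquad(h\in\mathcal H).
\end{equation}
If $\lambda(h)$ is replaced by a fixed frequency, the squares of these sums over all $h$ add up to $O(M^3N^{-1/25})$, by Parseval's identity and \eqref{fhat}. Hence $\lambda$ takes each value $\ll\tau^{-2C}MN^{-1/25}$ times.

Define $\Phi(h-h')=\lambda(h)-\lambda(h')$ on $\mathcal H-\mathcal H$. This is a Freiman homomorphism of order $2$. Let $r(j)$ be the number of representations $j=h-h'$ with $h,h'\in\mathcal H$.

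Sum \eqref{gow} over $h$ and open $f(n)$. For suitable $c(h)$, of modulus $1$ on $\mathcal H$ and zero elsewhere, we obtain $\tau^{2C}M^2\ll\sum_{p\in\mathcal P}|\Sigma_p|$, where
\[
\Sigma_p=\sum_{a:\,pa\in I}\sum_h\mu(a)c(h)f(pa+h)e(-\lambda(h)pa/M).
\]
Cauchy's inequality in the variable $pa+h$ gives
\begin{equation}\label{Sp}
|\Sigma_p|^2\ll M\sum_{|k|<M/p}r(pk)|V(p,k)|,\qquad
V(p,k)=\sum_a\mu(a)\mu(a+k)e\Bigl(-\frac{p\Phi(pk)a}M\Bigr).
\end{equation}
Here $a$ runs over the interval defined by $pa,p(a+k)\in I$.

Let $B<p\le2B$, where $N^{1/1000}\le B\le N^{1/500}$, and put $A=M/B$. Call $j\in\mathcal H-\mathcal H$ \emph{major} if $t\Phi(j)/M$ is within $24B^3/A$ of an integer for some integer $1\le t\le32B^4$, and \emph{minor} otherwise. Only $O(B^8)$ values of $\Phi(j)$ are possible for major $j$. So the sum of $r(j)$ over major $j$ is $\ll\tau^{-2C}B^8M^2N^{-1/25}$.

Fix $k$, and consider the primes $p$ for which $pk$ is minor. We claim that an arc of length $1/A$ in $\mathbb R/\Z$ contains $\theta_p=p\Phi(pk)/M$ for only $O(B^{1/2})$ of them. Otherwise the pigeonhole principle provides four such primes with $p_1+p_2=p_3+p_4$ and $\{p_1,p_2\}\ne\{p_3,p_4\}$. Then
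\[
\Phi(p_1k)+\Phi(p_2k)=\Phi(p_3k)+\Phi(p_4k).
\]
On multiplying by $p_1p_2p_3p_4/M$, we find that $(p_1+p_2)(p_3p_4-p_1p_2)\theta_{p_1}$ is within $24B^3/A$ of an integer. The coefficient is nonzero and at most $16B^3$ in modulus. So $p_1k$ is major, a contradiction.

The exponentials in $V(p,k)$ and $V(p',k)$, restricted to their intervals, have inner product $\ll\min(A,\|\theta_p-\theta_{p'}\|_{\mathbb R/\Z}^{-1})$. By the claim, the sum of these bounds over $p'$ is $O(B^{1/2}A\log N)$. Bombieri's form of Bessel's inequality now gives $\sum_p|V(p,k)|^2\ll B^{1/2}A^2\log N$, the sum being over $p$ with $pk$ minor. Hence $\sum_p|V(p,k)|\ll B^{3/4}A\log N$ for the same primes.

Inserting the minor and major estimates in \eqref{Sp}, we obtain
\[
\Bigl(\sum_{B<p\le2B}|\Sigma_p|\Bigr)^2\ll B\sum_{B<p\le2B}|\Sigma_p|^2\ll M^4\bigl(B^{-1/4}\log N+\tau^{-2C}B^9N^{-1/25}\bigr).
\]
Summing over dyadic $B$ gives $\tau^{6C}\ll N^{-1/5000}$, which proves (b).

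\section{Proof of Lemma \ref{L4}}

We choose an absolute $\eta>0$ small in terms of $\sigma$, and then $c_0$ small in terms of $\eta$. Put $Y=N^{c_0}$. In this section $X\preceq X'$ means $X\ll Y^{O(1)}X'$, where the exponent may depend on $\eta$ but not on $c_0$. It suffices to bound our sum by $\preceq N^{3/2-\eta/14}$.

Let $\nu_d=\nu(d)$ if $d\in I$ and $(d,rt)=1$, and let $\nu_d=0$ otherwise. Put $\mathcal K(n)=\sum_d\nu_d\Kl(n,v\bar r;d)$. Lemma \ref{L3}(a) and the large sieve give
\begin{equation}\label{AP}
\sum_{d\in\mathcal A}\nu_de(d\alpha)\preceq N^{1/2-\sigma},\qquad \sum_{n\le2N}|\mathcal K(n)|^2\ll Y^4N^2,
\end{equation}
where $\mathcal A$ is any finite arithmetic progression.

Heath-Brown's identity \cite{HB} writes $\Lambda$ on $[1,N]$ as a combination of convolutions with $O(1/\eta)$ factors. Each factor is $1$, or $\log$, or $\mu$ restricted to $[1,N^\eta]$. Split each factor smoothly into ranges of relative length $Y^{-8}$; this produces $\preceq1$ convolutions. By the second bound in \eqref{AP}, those whose support straddles $N'$ contribute $O(N^{3/2}/Y)$ in total, which is admissible in the lemma. Those supported below $2N^{1-\eta}$ contribute $\preceq N^{3/2-\eta/2}$.

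In each other convolution, either a smooth factor exceeds $N^\eta$, or some subproduct lies between $N^\eta$ and $N^{3\eta}$. It remains to bound
\[
\mathcal S=\sum_{n\le E}\ \sum_{M\le m\le2M}\alpha_n\beta(m)\mathcal K(mn),\qquad E=N/M,\quad\alpha,\beta\preceq1,
\]
in the following two cases.

\smallskip
\emph{Type I: $M\ge N^\eta$, and $\beta$ is smooth and supported in $[M,2M]$, with $\beta^{(j)}\ll_j(Y^8/M)^j\log N$.} Poisson summation in $m$ gives $\mathcal S=\int\beta(y)\mathcal T(y)\,dy+O(1)$, where
\[
\mathcal T(y)=\sum_{|l|\le Y^9D/M}\ \sum_{d,n}\nu_d\alpha_ne(yl/d)\sums_{\substack{b\bmod d\\ nb\equiv l\ (\mathrm{mod}\ d)}}e(v\overline{rb}/d).
\]
When $l=0$ we need $d\mid n$, and the inner sum is $c_d(v)$. These terms contribute $\preceq E$ to $\mathcal T$.

Let $l\ne0$. Since $d$ is squarefree, the inner sum vanishes unless $(n,d)=(l,d)=g_1$, say. It then equals $c_{g_1}(v)\,e\bigl(v(n/g_1)\overline{rl}/(d/g_1)\bigr)$. Removing the condition $(n/g_1,d/g_1)=1$ by M\"obius inversion, we write the rest of $\mathcal T$ as
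\begin{equation}\label{TI}
\sum_g\sum_{l\ne0}\gamma(g,l)\sum_{(d,l)=1}\ \sum_{n\le E/g}\nu_{gd}\,\alpha_{gn}\,e\Bigl(\frac{yl}{gd}\Bigr)e\Bigl(\frac{vn\overline{rl}}d\Bigr).
\end{equation}
Here $\gamma(g,l)=c_{(g,l)}(v)\mu(g/(g,l))$, so that $|\gamma|\le Y$.

Fix $g$, and restrict to $|l|\le\lambda D/M$ with $\lambda\le Y^9$. Group the terms according to $d$ and $\overline{rl}\bmod d$. The squares of the resulting coefficients have sum $\preceq\lambda E(g^{-1}+M^{-1})$. By the large sieve, the squares of the sums over $n$ have sum $\preceq NEg^{-2}(g^{-1}+M^{-1})$. These terms of \eqref{TI} therefore contribute
\[
\preceq\lambda^{1/2}N^{1/2}Eg^{-1}(g^{-1}+M^{-1}).
\]
With $G=N^{\eta/7}$, all the terms having $g>G$ or $|l|\le D/(MG)$ thus contribute $\preceq N^{1/2}EG^{-1/2}$.

In the remaining terms we use
\[
e(vn\overline{rl}/d)=e(-vn\bar d/rl)\,e(vn/rld).
\]
Both $yl/gd$ and $vn/rld$ are $\preceq G$. Partial summation in $n$ and $d$ removes these phases at a cost $\preceq G^2$, uniformly in $l$. Put $k=r|l|\le L$, where $L\preceq N^{1/2}/M$. The remaining terms contribute
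\[
\preceq G^3\max_{g,z,z'}\ \sum_{k\le L}\ \sums_{b\bmod k}\ \Bigl|\sum_{\substack{d\le z\\ d\equiv b\ (\mathrm{mod}\ k)}}\nu_{gd}\Bigr|\ \Bigl|\sum_{n\le z'}\alpha_{gn}e(\pm vn\bar b/k)\Bigr| .
\]
By the large sieve, the squares of the second factors have sum $\preceq(E+L^2)E\preceq E^2$. By Parseval's identity, after the fractions are put in lowest terms, the squares of the first factors have sum
\[
\preceq\sum_{k\le L}\frac1k\sums_{j\bmod k}\Bigl|\sum_{d\le z}\nu_{gd}\,e(jd/k)\Bigr|^2\preceq N^{1-\sigma}+N/M\ll N^{1-\eta}.
\]
Here we used \eqref{AP} for $k\le N^\sigma$, and the large sieve on dyadic ranges of larger $k$. So these terms contribute $\preceq G^3EN^{(1-\eta)/2}$. Altogether $\mathcal T\preceq EN^{1/2-\eta/14}$, and hence $\mathcal S\preceq N^{3/2-\eta/14}$.

\smallskip
\emph{Type II: $N^\eta\le M\le N^{3\eta}$.} Choose a Schwartz function $w\ge\mathbf 1_{[0,1]}$ with $\widehat w$ supported in $[-1,1]$. Cauchy's inequality and Poisson summation in $n$ give
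\begin{equation}\label{TII}
|\mathcal S|^2\preceq E^2\sum_{m,m'}\sum_j\Bigl|\sum_{d,d'}\nu_d\nu_{d'}\,\widehat w\Bigl(-\frac{Ej}{dd'}\Bigr)\Psi_j(d,d')\Bigr|,
\end{equation}
where $|j|\le4D^2/E\preceq M$ and
\[
\Psi_j(d,d')=\sums_{\substack{b\bmod d,\ b'\bmod d'\\ mbd'-m'b'd\equiv j\ (\mathrm{mod}\ dd')}}e\Bigl(\frac{v\overline{rb}}d-\frac{v\overline{rb'}}{d'}\Bigr).
\]

For $j=0$ put $g=(d,m)$ and $g'=(d',m')$. Then $\Psi_0$ vanishes unless $d/g=d'/g'=d_1$, say, and in that case
\[
\Psi_0=c_g(v)\,c_{g'}(v)\,c_{d_1}\bigl(v(mg'^2-m'g^2)\bigr).
\]
The last argument can vanish only if $mm'$ is a square, which happens for $O(M\log M)$ pairs. Otherwise $\Psi_0\preceq M^3$. So $j=0$ contributes $\preceq MN+M^5N^{1/2}$ to the sum in \eqref{TII}.

For $j\ne0$ put $k=|j|mm'r$, and write $d=gd_1$ and $d'=g'd_1'$, where now $g=(d,k)$ and $g'=(d',k)$. The congruence forces $(d,d')\mid j$, so $\Psi_j=0$ unless $(d_1,d_1')=1$. In that case $d_1$, $d_1'$ and $gg'$ are pairwise coprime, and
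\[
\bar b\equiv md'\bar j\pmod{d_1},\qquad \overline{b'}\equiv-m'd\bar j\pmod{d_1'} .
\]
By the Chinese remainder theorem, $\Psi_j$ is
\[
e\Bigl(\frac{vmd'\,\overline{rjg}}{d_1}+\frac{vm'd\,\overline{rjg'}}{d_1'}\Bigr)
\]
times a sum over $b\bmod g$ and $b'\bmod g'$ which depends only on $d_1,d_1'$ modulo $gg'$. Applying reciprocity to both fractions, we obtain
\[
\Psi_j=\mathbf 1_{(d_1,d_1')=1}\,\Xi(d_1,d_1')\,e\Bigl(\frac v{rj}\Bigl(\frac{md'}d+\frac{m'd}{d'}\Bigr)\Bigr),
\]
where, for fixed $g,g'$, the function $\Xi$ has period $k^2$ in each variable and $|\Xi|\le k^2$.

Fix $m,m',j,d',g$ and the class of $d_1$ modulo $k^2$, and detect $(d_1,d_1')=1$ by M\"obius inversion. What remains is a sum of $\nu_d$ over a progression, against a function whose size and variation are $\preceq M^{O(1)}$. By \eqref{AP}, the terms with $j\ne0$ contribute $\preceq M^{O(1)}N^{1-\sigma}$ to the sum in \eqref{TII}. The exponent of $M$ here is absolute. Consequently
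\[
|\mathcal S|^2\preceq N^3\bigl(M^{-1}+M^{O(1)}N^{-\sigma}\bigr)\ll N^{3-\eta}
\]
when $\eta$ is small enough. This proves Lemma \ref{L4}.

\begin{thebibliography}{99}

\bibitem{BH} R.C. Baker and G. Harman, \textit{Exponential sums formed with the M\"obius function}, J. London Math. Soc. (2) 43 (1991), 193--198.

\bibitem{CHHL} L. Chou, S. Haag, J. Huryn, and A. Ledoan, \textit{The error term in counting prime pairs}, arXiv:2308.14888.

\bibitem{Gol} D.A. Goldston, \textit{On the function $S(T)$ in the theory of the Riemann zeta-function}, J. Number Theory 27 (1987), 149--177.

\bibitem{GHN} D.A. Goldston, J.Z. Hunts, and T. Ngotiaoco, \textit{The tail of the singular series for the prime pair and Goldbach problems}, Funct. Approx. Comment. Math. 56 (2017), 117--141.

\bibitem{Gow} W.T. Gowers, \textit{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. 11 (2001), 465--588.

\bibitem{HL} G.H. Hardy and J.E. Littlewood, \textit{Some problems of `Partitio numerorum'; III}, Acta Math. 44 (1923), 1--70.

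\bibitem{HS} A.J. Harper and K. Soundararajan, \textit{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. 68 (2017), 97--123.

\bibitem{HB} D.R. Heath-Brown, \textit{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982), 1365--1377.

\bibitem{IK} H. Iwaniec and E. Kowalski, \textit{Analytic number theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{Kor} J. Korevaar, \textit{Lower bound for the remainder in the prime-pair conjecture}, arXiv:0806.4057.

\bibitem{MV} H.L. Montgomery and R.C. Vaughan, \textit{Error terms in additive prime number theory}, Quart. J. Math. Oxford (2) 24 (1973), 207--216.

\bibitem{OAI} OpenAI, \textit{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, OpenAI Math Release preprint, September 30, 2026, Theorem 1.1.

\bibitem{PP} S. Peluse and S. Prendiville, \textit{Quantitative bounds in the nonlinear Roth theorem}, arXiv:1903.02592.

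\bibitem{Pra} K. Prachar, \textit{Generalisation of a theorem of A. Selberg on primes in short intervals}, Topics in number theory, Colloq. Math. Soc. J\'anos Bolyai 13, North-Holland, 1976, 267--280.

\bibitem{Vau} R.C. Vaughan, \textit{The $L^1$ mean of exponential sums over primes}, Bull. London Math. Soc. 20 (1988), 121--123.

\end{thebibliography}

\end{document}
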